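# Ideal magnon condensation in an interacting spinor Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive magnon condensation in a trapped, dilute spinor Bose gas from its many-body Hamiltonian. In the Gross-Pitaevskii limit, we prove that the full quantum state of a given number of magnons converges to that of an ideal Bose gas. This holds for any spin and for rotationally symmetric repulsive interactions that may include hard cores. For large clouds it yields the critical number, the position and momentum distributions, and the transverse magnetization above threshold. For spin-independent interactions we also take the thermodynamic limit first. We find the same critical number and distribution, and obtain the equation of state of the two-component gas to Lee-Huang-Yang order.

---

Magnons can Bose condense when their number is held fixed, and the magnet that hosts them then develops transverse order [1]. Spinor atomic gases, whose collisions conserve the longitudinal magnetization, meet this condition naturally [2]. Fang *et al.* [3] cooled magnons in a $^{87}$Rb condensate through the transition. Their number and distribution at threshold matched those of noninteracting particles in a flat-bottomed potential. That model, like the Hartree-Fock theories of stepwise condensation [4], is a mean-field approximation. It omits interactions among magnons and fluctuations of the host, although each magnon has an interaction energy comparable to its kinetic energy.

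Here, we prove that the model becomes exact for a dilute gas, in both orders in which the gas can be made dilute and large. If it is made dilute first, we obtain the full state of the magnons on both sides of the transition. If it is made large first, we obtain their free energy at every magnon number and their phase-space distribution up to threshold.

The key step is to bound the departure from free magnon motion by the depletion of the host condensate. Rotational symmetry removes the interaction from the equation of motion of a smooth spin rotation, so magnons can be resolved without first resolving phonons. Such rotations are familiar trial excitations [5], and were combined with thermal correlation inequalities [6] to bound the magnetization of lattice ferromagnets from one side [7]. For those ferromagnets, the spin-wave free energy [8] and spontaneous magnetization [9] have been proved. For spinor gases, corrections to the magnon dispersion are known perturbatively [10]. Rigorous work on dilute gases covers ground states of mixtures and the spectrum with one impurity [11], and the spectrum [12], free energy [13–15] and low-temperature condensation [16] of a single component. To our knowledge, the thermal state of magnons has not been derived for this system.

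We set $\hbar=k_B=1$, take the atomic mass to be $1/2$, and write $\beta=1/T$. The Hamiltonian of $N$ atoms of spin $F$ is

$$H=\sum_i\big[-\Delta_i+V(x_i/R)\big]+\sum_{i<j}\sum_{S=0}^{2F}a^{-2}v_S\big(|x_i-x_j|/a\big)\,\Pi_S^{ij}. \tag{1}$$

Here $V$ is a harmonic potential, possibly anisotropic, $R$ sets the size of the cloud, and $\Pi_S$ projects on total pair spin $S$. The potential $v=v_{2F}\ge0$ has finite range and unit scattering length, so that $a$ is the majority scattering length. We assume $cv\le v_S\le Cv$ for some positive constants, which allows a common hard core. We label Zeeman states by $s=m_F+F$. Majority atoms have $s=0$ and magnons have $s=1$. The spin deficit $n=\sum_i s_i$ is conserved.

The effective potential is fixed by the majority condensate. Let $g=8\pi Na$, and let $\varphi>0$ be the normalized Gross-Pitaevskii ground state, with chemical potential $\mu_R$. Define

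$$h=-\Delta+V(x/R)+g\varphi^2-\mu_R=-\Delta+\frac{\Delta\varphi}{\varphi}. \tag{2}$$

Let $\Gamma_m$ be the canonical Gibbs state of $m$ noninteracting bosons with one-body Hamiltonian $h$, and let $N_0(m)$ be its mean occupation of $\varphi$.

**Theorem 1.** *Fix $F,T,g,R$ and $n$. In the Gibbs state of $H$ at spin deficit $n$, let $\varrho$ be the reduced state of the magnons and $w_m$ the probability of finding $m$ of them. As $N\to\infty$,*

$$\Big\|\varrho-\sum_{m\le n}w_m\Gamma_m\Big\|_1\to0,\qquad \frac{\langle F_x^2+F_y^2\rangle}{2FN}-\sum_{m\le n} w_mN_0(m)\to\frac12, \tag{3}$$

*where $F_{x,y}$ are components of the total spin.*

Thus all magnon correlation functions, and the counting statistics of the magnon condensate, are those of an ideal gas. For $F=1/2$ one has $m=n$. For $F\ge1$, spin-changing collisions make $m$ fluctuate, and the theorem describes the gas at each observed value of $m$.

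A sharp transition emerges in a large cloud. With $y=x/R$, define

$$U(y)=\max\big(V(y)-\mu,\,0\big),\qquad \mathfrak n_\eta(y,k)=\frac1{e^{\beta(k^2+U(y)+\eta)}-1}.$$

Write $\iint$ for $\int d^3y\,d^3k/(2\pi)^3$, and set $\nu_c=\iint\mathfrak n_0$.

**Corollary.** *Let $R\to\infty$ with $g/R^3$ fixed, so that $\mu_R$ tends to its Thomas-Fermi value $\mu$. If $m/R^3\to\nu$, then*

$$N_0(m)/R^3\to\max(\nu-\nu_c,\,0).$$

*For $\nu\ge\nu_c$, the position and momentum distributions of the uncondensed magnons in $\Gamma_m$, divided by $R^3$, converge in $L^1$ to the marginals of $\mathfrak n_0$.*

The three signatures reported in Ref. [3] follow. First, the critical magnon density is $\zeta(3/2)/\lambda^3$ throughout the condensate, where $\lambda=\sqrt{4\pi\beta}$. Second, if $\Omega$ is the condensate volume, the critical number is

$$\nu_cR^3=\frac{\Omega}{\lambda^3}\sum_{j\ge1}j^{-3/2}\int_0^\infty e^{-t}\Big(1+\frac{tT}{j\mu}\Big)^{3/2}dt, \tag{4}$$

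which runs from the box value at $T\ll\mu$ to the harmonic value at $T\gg\mu$. Third, the critical momentum distribution has the $1/k^2$ peak of a uniform gas. Above threshold, Eq. (3) shows that the transverse magnetization measures the magnon condensate number.

In Theorem 1 the diluteness is taken to its limit in a cloud of fixed size. One may worry that a much larger cloud, at fixed diluteness, would behave differently. We therefore reverse the limits, for spin-independent interactions. Each Zeeman population is then conserved, and we populate only $s=0$ and $s=1$. Let $\Xi_n=\sum_Ne^{\beta\mu N}\,\mathrm{Tr}_{N,n}\,e^{-\beta H}$.

To define a phase-space distribution, tile space with cubic cells of side $\ell=a(\mu a^2/8\pi)^{-501/1000}$, which is proportional to $a^{-1/500}$. Let $n_{y,k}$ count the magnons in the Neumann mode $k$ of the cell centered at $Ry$.

**Theorem 2.** *Let all $v_S$ equal $v$, with $v$ bounded and non-increasing. Fix $T,\mu,\nu>0$ and set $n=\lfloor\nu R^3\rfloor$. As $R\to\infty$ and then $a\to0$,*

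$$\frac{T}{R^3}\ln\frac{\Xi_n}{\Xi_0}\to\mathcal G(\nu)=\min_{\eta\ge0}\Big[\eta\nu+T\iint\ln(1+\mathfrak n_\eta)\Big]. \tag{5}$$

*Let $\eta_\nu$ be the minimizer. If $\nu\le\nu_c$, then for every bounded, uniformly continuous $G$,*

$$R^{-3}\sum_{y,k}G(y,|k|)\langle n_{y,k}\rangle\to\iint G\,\mathfrak n_{\eta_\nu}. \tag{6}$$

*The limit in $R$ may be taken as either an upper or a lower limit.*

The limiting magnon chemical potential $-\eta_\nu$ is negative for $\nu<\nu_c$ and zero for $\nu\ge\nu_c$. The threshold is therefore again Eq. (4). The proof also gives the pressure of the uniform gas with chemical potentials $\mu>0$ and $\mu-\eta<\mu$:

$$p=\frac{\mu^2}{16\pi a}-\frac{2\sqrt2\,\mu^{5/2}}{15\pi^2}-T\!\int\!\frac{d^3k}{(2\pi)^3}\Big[\ln\big(1-e^{-\beta\sqrt{k^4+2\mu k^2}}\big)+\ln\big(1-e^{-\beta(k^2+\eta)}\big)\Big]+o(1). \tag{7}$$

The single-component terms are those of Refs. [13,14]. The magnon term is of the same order as the Lee-Huang-Yang correction, and is the new part.

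These results are limit theorems, and give no numerical error bar at the parameters of Ref. [3]. Theorem 2 establishes saturation of the magnon gas, but not long-range order above threshold. Dipolar interactions and quadratic Zeeman shifts are omitted, and the observed domains and spin textures are not addressed. Long-range magnon order at fixed diluteness is the natural next question.

## Supplemental Material

We write $H_N^0$, $E_N$ and $Z_N^0$ for the Hamiltonian, ground-state energy and partition function of $N$ atoms that are all in the state $s=0$. We put $v^a(x)=a^{-2}v(|x|/a)$. "Sector $n$" means $\sum_is_i=n$. Constants $c,C>0$ do not depend on $N$ or $a$. We often use the Peierls-Bogoliubov inequality

$$e^{\beta\langle X\rangle_K}\le \mathrm{Tr}\,e^{-\beta(K-X)}\big/\mathrm{Tr}\,e^{-\beta K}. \tag{PB}$$

### Equation of motion of a magnon

The atoms move either in the trap, or in an empty Neumann cube. In the cube, $\varphi$ is constant and $h=-\Delta$. Let $u$ be real: smooth and compactly supported in the trap, or a Neumann mode in the cube. Put $f=u/\varphi$.

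Let $\tau$ be the one-atom spin raising operator, normalized so that $\tau|0\rangle=|1\rangle$. Let $d^\dagger(u)$ create a magnon in $u$, and let $c_0$ annihilate a majority atom in $\varphi$. Define

$$B=N^{-1/2}\sum_if(x_i)\tau_i,\qquad b^\dagger(u)=N^{-1/2}d^\dagger(u)\,c_0 .$$

Let $P_i$ project on $s_i\ge1$, and let $Q_i=1-|\varphi,0\rangle\langle\varphi,0|_i$. Then $\langle Q_1\rangle$ is the depleted fraction. Put $\|\Phi\|_*^2=\sum_i(\|P_i\Phi\|^2+\|\nabla_iP_i\Phi\|^2)$.

**Lemma 1.** *For bosonic $\Phi$ and $\Psi$ in sectors $n$ and $n-1$, and with $b^\dagger=b^\dagger(u)$,*

$$\|(B-b^\dagger)\Psi\|\le C\sqrt n\,\|Q_1\Psi\|,\quad \|Q_1B^\dagger\Phi\|\le C\sqrt n\,\|Q_1\Phi\|,\quad \|(B^\dagger-b)\Phi\|^2\le Cn\|\Phi\|\,\|Q_1\Phi\|, \tag{S1}$$

*and, in the sense of forms,*

$$\big|\langle\Phi,([H,B]-b^\dagger(hu))\Psi\rangle\big|\le C\|\Phi\|_*\|Q_1\Psi\|+\frac{Ca}{\sqrt N}\langle\Phi,H\Phi\rangle^{1/2}\langle\Psi,H\Psi\rangle^{1/2}. \tag{S2}$$

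*The last term is absent for spin-independent interactions. The constants depend on $u$ only through bounds on $f$, $\nabla f$ and $\Delta f$, and (S1) holds for any bounded $f$.*

*Proof.* For a one-body operator $X$, the Cauchy-Schwarz inequality gives

$$\Big|\Big\langle\Phi,N^{-1/2}\sum_iX_iQ_i\Psi\Big\rangle\Big|\le\Big(\sum_i\|X_i^\dagger\Phi\|^2\Big)^{1/2}\|Q_1\Psi\|. \tag{S3}$$

We have $B-b^\dagger=N^{-1/2}\sum_if(x_i)\tau_iQ_i$, together with $\tau=P\tau$ and $\sum_iP_i\le n$. This gives the first bound in (S1). The same argument without $Q_i$ shows that $B$ and $b^\dagger$ have norm at most $C\sqrt n$ between the two sectors, even on functions without exchange symmetry.

The commutators of $Q_1$ with $B^\dagger$ and $b$ have norm at most $CN^{-1/2}$. Also $\|Q_1\Phi\|\ge\|P_1\Phi\|\ge N^{-1/2}\|\Phi\|$. This proves the second bound, and the same bound with $b$ in place of $B^\dagger$. The third follows by applying the first to $\Psi=(B^\dagger-b)\Phi$.

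The trap commutes with $B$. Integrating by parts, the kinetic energy contributes

$$N^{-1/2}\sum_i\langle D_i\Phi,\tau_i\Psi\rangle,\qquad D=2\nabla f\cdot\nabla+\Delta f .$$

There is no boundary term in the cube, since the normal derivative of $f$ vanishes. Split $\Psi=(1-Q_i)\Psi+Q_i\Psi$. The operator $D$ is antisymmetric and $-D\varphi=hu$, so the first part gives exactly $\langle\Phi,b^\dagger(hu)\Psi\rangle$. The second part is bounded by (S3).

Finally, the pair interaction $I_{ij}$ commutes with $\tau_i+\tau_j$. Hence

$$[I_{ij},f(x_i)\tau_i+f(x_j)\tau_j]=\big(f(x_i)-f(x_j)\big)[I_{ij},\tau_i].$$

This spin matrix has norm at most $Ca\,v^a(x_i-x_j)$, while $I_{ij}\ge c\,v^a(x_i-x_j)$. Cauchy-Schwarz gives the last term of (S2). Hard cores cause no difficulty, because $B$ commutes with the positions and preserves the form domain. ∎

### Proof of Theorem 1

We use the following facts about the single-component gas [17,18]. At fixed $Na$, the ratio $E_N/N$ tends to the Gross-Pitaevskii energy $e$. Every sequence of states whose energy per atom tends to $e$ condenses completely in $\varphi$. Replacing $N$ by $N-j$, with $j$ fixed, is a rescaling by $1+O(1/N)$ and changes neither statement.

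*A priori bounds.* Let $Z_n$ be the partition function in sector $n$, and let $\mathcal T=\sum_iP_i[-\Delta_i+V(x_i/R)]$. We claim that

$$\langle\mathcal T\rangle\le C,\qquad \langle H\rangle\le Ne+o(N),\qquad\langle Q_1\rangle\to0. \tag{S4}$$

The total spin raising operator commutes with $H$ and is injective at negative magnetization. Thus $Z_j\le Z_n$ for $j\le n$.

The pair state $|0,0\rangle$ is an eigenvector of $I_{ij}\ge0$ with eigenvalue $v^a$. We may therefore bound $H$ below by keeping only interactions between majority atoms. This gives

$$\mathrm{Tr}_n\,e^{-\beta(H-\mathcal T/2)}\le C\max_{j\le n}Z^0_{N-j}. \tag{S5}$$

Conversely, $Z_j\ge cZ^0_{N-j}$. To see this, choose $j$ smooth real orbitals with separated compact supports, and let $r_0a$ be the range of $v^a$. For majority positions $X$, multiply each orbital by

$$\min\{1,\,(\mathrm{dist}(x,X)/r_0a-1)_+\}$$

and normalize it. Adding one magnon in each orbital is an isometry, and the added atoms do not interact.

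The orbitals are real and normalized for every $X$, so cross terms with the majority wavefunction vanish in the kinetic energy. The cutoff has gradients $O(1/a)$ on a set of volume $O(Na^3)$. The added energy is thus $O(1+Na)=O(1)$, and min-max gives the claim. With (S5) and (PB), we obtain $\langle\mathcal T\rangle\le C$.

Next, (PB) gives $e^{\beta\langle H\rangle/2}\le Z_n(\beta/2)/Z_n(\beta)$. The denominator is at least $e^{-\beta E_N}$. For the numerator, use (S5) and

$$H^0_{N'}\ge(1-\theta)E_{N'}+\theta\sum_i[-\Delta_i+V(x_i/R)].$$

The trapped ideal-gas partition function is bounded uniformly in $N'$. Hence $\langle H\rangle\le(1+\theta)Ne+o(N)$ for every $\theta>0$. The majority atoms, whose energy is at most $\langle H\rangle$, are then in an approximate ground state. This proves (S4).

*Magnons are sharp excitations.* Let $hu_\alpha=\varepsilon_\alpha u_\alpha$, with $u_\alpha$ real and orthonormal. Fix $\alpha$ and write $\varepsilon=\varepsilon_\alpha$. Choose a smooth, compactly supported $u$ with $\|u-u_\alpha\|+\|(h-\varepsilon)u\|\le\kappa\le1$. Define

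$$\mathcal C(\Phi,\Psi)=\langle\Phi,([H,B]-\varepsilon B)\Psi\rangle .$$

Let $\Psi_j$ and $\Phi_l$ be the eigenstates in sectors $n-1$ and $n$, with energies $\mathcal E_j$ and $\mathcal E_l'$. Let $W_n$ be $e^{-\beta H/2}$ restricted to sector $n$. Then

$$\begin{aligned}&e^{-\beta\varepsilon}\sum_je^{-\beta\mathcal E_j}\mathcal C(B\Psi_j,\Psi_j)-\sum_le^{-\beta\mathcal E'_l}\mathcal C(\Phi_l,B^\dagger\Phi_l)\\&\quad=\sum_{j,l}|\langle\Phi_l,B\Psi_j\rangle|^2(\mathcal E'_l-\mathcal E_j-\varepsilon)\big(e^{-\beta(\mathcal E_j+\varepsilon)}-e^{-\beta\mathcal E'_l}\big)\\&\quad\ge4T\,\big\|W_nB-e^{-\beta\varepsilon/2}BW_{n-1}\big\|_2^2 .\end{aligned} \tag{S6}$$

The last step uses $(x-y)\ln(x/y)\ge4(\sqrt x-\sqrt y)^2$.

By Lemma 1 and $a=O(1/N)$,

$$|\mathcal C(\Phi,\Psi)|\le\sqrt n\,\kappa\|\Phi\|\|\Psi\|+C_u\|\Phi\|_*\|Q_1\Psi\|+C_uN^{-3/2}\langle\Phi,H\Phi\rangle^{1/2}\langle\Psi,H\Psi\rangle^{1/2}.$$

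Commuting $\nabla_i$ or $P_i\nabla_i$ through $B$ affects only its $i$th term, which carries a factor $N^{-1/2}$. Therefore

$$\|B\Psi\|_*^2\le C_u\big(\|\Psi\|_*^2+\|\Psi\|^2+\langle\Psi,H\Psi\rangle/N\big),\qquad B^\dagger HB\le C_u(H+1),$$

and likewise $BHB^\dagger\le C_u(H+1)$. For the interaction energy we used $cv\le v_S\le Cv$.

By (S1) and (S4), the thermal averages of $\|B\Psi_j\|^2$ and $\|B^\dagger\Phi_l\|^2$ are at most $n\|u\|^2+o(1)$. The left side of (S6) is thus at most $(C\kappa+o(1))Z_n$, with $C$ independent of $u$. Use (S1) to replace $B$ by $b^\dagger(u)$, and then let $\kappa\to0$. We find

$$\big\|W_nb^\dagger(u_\alpha)-e^{-\beta\varepsilon_\alpha/2}b^\dagger(u_\alpha)W_{n-1}\big\|_2^2=o(Z_n).$$

By Cauchy-Schwarz, this implies

$$\big\|W_n^2b^\dagger(u_\alpha)-e^{-\beta\varepsilon_\alpha}b^\dagger(u_\alpha)W_{n-1}^2\big\|_1=o(Z_n). \tag{S7}$$

*The reduced state.* Let $\tilde\varrho_n$ be the partial trace of $W_n^2$ onto the magnon Fock space. It commutes with the magnon number. Test (S7) against $Xc_0^\dagger/\sqrt N$, where $X$ is any contraction that removes one magnon. By (S4), both $c_0^\dagger c_0/N$ and $c_0c_0^\dagger/N$ may be replaced by 1, uniformly in $X$. Hence

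$$\big\|\tilde\varrho_nd^\dagger(u_\alpha)-e^{-\beta\varepsilon_\alpha}d^\dagger(u_\alpha)\tilde\varrho_{n-1}\big\|_1=o(Z_n).$$

Let $Y_j\le Z_n$ be the vacuum eigenvalue of $\tilde\varrho_j$. Iterating, an occupation-number state $\xi$ with $m$ magnons and ideal energy $E_\xi$ satisfies

$$\tilde\varrho_n\xi=Y_{n-m}e^{-\beta E_\xi}\xi+o(Z_n).$$

By (S4), the probability that any orbital with $\alpha\ge\alpha_0$ is occupied is at most $C/\varepsilon_{\alpha_0}$. The ideal weights also have uniformly small tails. So $\varrho=\tilde\varrho_n/Z_n$ approaches a mixture of the $\Gamma_m$ in trace norm, and the weights must approach $w_m$.

Finally take $f=1$. Then $F_x^2+F_y^2=2FN\,BB^\dagger+FN-n$. By (S1) and (S4), $\langle BB^\dagger\rangle=\langle d^\dagger(\varphi)d(\varphi)\rangle+o(1)$. This gives the second part of Eq. (3). ∎

### Proof of the Corollary

From Ref. [17] we use that $\varphi$ is log-concave, that $g\varphi(Ry)^2\to(\mu-V(y))_+$ in $L^2$, and that $\mu_R\to\mu$. The potential $U_R(y)$ in $h$ thus differs from $U$ by a vanishing constant plus a term that vanishes in $L^2$. Both potentials are at least $V-C$.

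For each Brownian bridge in the Feynman-Kac formula,

$$\big|e^{-\int U_R}-e^{-\int U}\big|\le e^{-\int(V-C)}\int|U_R-U|.$$

Integrate over the base point, using the Cauchy-Schwarz and Jensen inequalities. For fixed $t$, this gives

$$e^{-th}(Ry+z/2,\,Ry-z/2)\to(4\pi t)^{-3/2}e^{-z^2/4t}e^{-tU(y)} \tag{S8}$$

in $L^1(dy\,dz)$, and in $L^1(dy)$ at $z=0$.

We also need to control the low eigenvalues. For $u=\varphi f$ one has $\langle u,hu\rangle=\int\varphi^2|\nabla f|^2$. Take a cube $\Lambda$ of side $CR$ outside which $V-\mu_R\ge\mu$, and divide it into $j^3$ equal cubes. Suppose that $\int\varphi u=0$ on each.

For a log-concave weight on a convex set of diameter $d$, the Poincaré constant is at most $d^2/\pi^2$ [19]. Therefore $\int_\Lambda u^2\le C(R/j)^2\langle u,hu\rangle$. Moreover,

$$\langle u,hu\rangle\ge\mu\int_{\Lambda^c}u^2-2\mu\int_\Lambda u^2 .$$

Together these give $\|u\|^2\le C(R^2/j^2+1)\langle u,hu\rangle$. Numbering the eigenvalues from $\varepsilon_0=0$, min-max yields $\varepsilon_\alpha\ge c\min(\alpha^{2/3}/R^2,1)$. With (S8) at $t=\beta$, it follows that

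$$\sum_{\alpha\ge1}e^{-t\varepsilon_\alpha}\le CR^3t^{-3/2}\qquad(t\ge\beta). \tag{S9}$$

Let $\bar n_\alpha=(e^{\beta\varepsilon_\alpha}-1)^{-1}$. The saturated cloud has density matrix

$$\sum_{\alpha\ge1}\bar n_\alpha|u_\alpha\rangle\langle u_\alpha|=\sum_{j\ge1}\big(e^{-j\beta h}-|\varphi\rangle\langle\varphi|\big).$$

By (S9), we may apply (S8) term by term. The scaled trace tends to $\nu_c$, and the scaled distributions tend to the marginals of $\mathfrak n_0$. For the momentum distribution, $L^1$ convergence follows from pointwise convergence, positivity and convergence of the trace.

In $\Gamma_m$, the excited occupations are independent geometric variables with means $\bar n_\alpha$, conditioned on their sum being at most $m$. Before conditioning, the sum has variance at most $(1+\bar n_1)\sum_\alpha\bar n_\alpha=O(R^5)$. For $\nu>\nu_c$ the conditioning is therefore negligible, which proves this case.

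In general, the mean occupation of $u_\alpha$ is $\sum_{j=1}^me^{-j\beta\varepsilon_\alpha}z_{m-j}/z_m$, where $z_m$ is the ideal partition function. The sequence $z_m$ is nondecreasing. It is also log-concave, being a convolution of geometric sequences. Hence $N_0(m)$ is nondecreasing in $m$, and is $o(R^3)$ for $\nu\le\nu_c$. At $\nu=\nu_c$ the excited occupations are at most $\bar n_\alpha$ and have asymptotically the same sum, which proves the remaining statement. ∎

### Proof of Theorem 2

Let $A_a(\rho)$ be the free energy density of the single-component gas, and let $p_a(\mu')=\sup_\rho[\mu'\rho-A_a(\rho)]$. We use three known inputs.

**(i)** The thermodynamic free energy and pressure exist, are convex, and do not depend on the boundary conditions or on the approximating particle numbers [20].

**(ii)** In a Neumann cube of side $L$, put $Y=Na^3/L^3$. If $Y$ is small and $L/a\ge CY^{-6/17}$, then

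$$H_N^0\ge\frac{4\pi aN^2}{L^3}(1-CY^{1/17})+\frac c{L^2}\sum_iQ_i,\qquad E_N\le\frac{4\pi aN^2}{L^3}(1+CY^{1/3}).$$

These are Lemmas 4.1 and 5.2 and Theorem 2.2 of Ref. [21], whose proofs apply to Neumann cubes. The energy $E_N$ is superadditive, and is also the lowest energy without symmetry restrictions.

**(iii)** Uniformly for $c\le a\rho\le C$, as $a\to0$ [13,14],

$$A_a(\rho)=4\pi a\rho^2\Big(1+\frac{128\sqrt{\rho a^3}}{15\sqrt\pi}\Big)+T\!\int\!\frac{d^3k}{(2\pi)^3}\ln\big(1-e^{-\beta\sqrt{k^4+16\pi a\rho k^2}}\big)+o(1).$$

The small-box theorem of Ref. [13] bounds the free energy of a Neumann cell of our side $\ell$ below by the same expression, with a mode sum in place of the integral. Since $\ell\to\infty$, in the same density range

$$-T\ln Z_N^0\ge\ell^3\big[A_a(N/\ell^3)-o(1)\big].$$

By (iii) and convexity, the density $\rho(\mu')$ that attains $p_a(\mu')$ obeys $8\pi a\rho(\mu')\to\max(\mu',0)$, uniformly for $\mu'\le\mu$. For a function $\gamma(|k|)>0$, write

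$$p_{\rm id}[\gamma]=-T\int\frac{d^3k}{(2\pi)^3}\ln\big(1-e^{-\beta(k^2+\gamma)}\big).$$

**Lemma 2.** *In an empty Neumann cell of side $\ell$, let $O=\sum_k\gamma(|k|)n_k$, where $n_k$ counts magnons in mode $k$. Suppose that $c\le\mu'\le C$ and $c\le\gamma\le C$, with $\gamma$ in an equicontinuous family. Then, uniformly as $a\to0$,*

$$T\ln\mathrm{Tr}\,e^{-\beta(H-\mu'N+O)}\le\ell^3\big(p_a(\mu')+p_{\rm id}[\gamma]+o(1)\big),$$

*where the trace runs over all $N$ and $n$.*

*Proof.* Put $\rho=\mu'/8\pi a$ and $x=N/\rho\ell^3$. Call $(N,n)$ *typical* if $1/2\le x\le8$ and $n\le a^{1/17}N$. From $H\ge(1-\sqrt a)E_N+\sqrt a\sum_i(-\Delta_i)$ we obtain

$$\mathrm{Tr}_{N,n}\,e^{-\beta H}\le\exp\big[-\beta(1-\sqrt a)E_N+C\ell^3a^{-3/4}\big]. \tag{S10}$$

By (ii) and superadditivity, the quantity $\mu'N-(1-\sqrt a)E_N$ is at most

- $\mu'\rho\ell^3/4$ for $x\le1/4$;
- $\tfrac12\mu'\rho\ell^3[1-(1-x)^2]+C\ell^3a^{2/17-1}$ for $1/4\le x\le8$;
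- $-\mu'N/2$ for $x\ge8$.

Since $O\ge cn$, the atypical sectors contribute at most $\exp[\beta\ell^3(\mu'\rho/2-ca^{1/17-1})]$. This is negligible, because $p_a(\mu')\ge\mu'\rho/2-C$.

Consider the Gibbs state of $H+O$ in a typical sector. The lowest eigenvalue of $H$ there is $E_N$, by rotational symmetry. Applying (PB) with $X=H/2$, and (S10) at $\beta/2$, gives $\langle H\rangle\le E_N+Ca^{1/17}N$. Since $H\ge H^0_{N-n}$, input (ii) yields

$$\langle Q_1\rangle\le\delta:=C\ell^2a^{1/17}. \tag{S11}$$

Let $\mathcal T=\sum_kk^2n_k$. Dropping the magnon interactions gives $\mathrm{Tr}\,e^{-\beta(H+O-\mathcal T/2)}\le Z^0_{N-n}e^{C\ell^3}$. Placing all magnons in the constant mode gives $\mathrm{Tr}\,e^{-\beta(H+O)}\ge Z^0_{N-n}e^{-Cn}$, because $N\ell^{-3}\int v^a\le C$. Hence, by (PB),

$$\langle\mathcal T\rangle\le C(n+\ell^3). \tag{S12}$$

Now fix $N$, and take the Gibbs state of $K=H+O+tn$ on the union of the typical sectors, with $0\le t\le t_1$. Let $u$ be a mode with $|k|\le k_1$, and put $\varepsilon=k^2+\gamma(|k|)+t$.

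With only two spin states, $[O,B]-\gamma(|k|)b^\dagger(u)$ has the form estimated in (S3), with $X=PX$ bounded. Lemma 1, (S11) and (S12) then show that

$$r=\big\langle([K,B]-\varepsilon B)B^\dagger\big\rangle\quad\text{satisfies}\quad|r|\le C\sqrt\delta\,(\langle n\rangle+\ell^3).$$

Apply $e^{\beta\omega}\ge e^{\beta\varepsilon}[1+\beta(\omega-\varepsilon)]$ to each energy difference $\omega$ connected by $B$. Removing a magnon from a typical sector leaves it typical, so

$$\langle B^\dagger B\rangle\ge e^{\beta\varepsilon}\big(\langle BB^\dagger\rangle+\beta r\big).$$

Also $\langle[B^\dagger,B]\rangle\le\langle f(x_1)^2\rangle\le1+C\sqrt\delta$, and (S1) gives $\langle BB^\dagger\rangle\ge\langle n_k\rangle-C\delta^{1/4}\langle n\rangle$. Combining these,

$$\langle n_k\rangle\le\frac1{e^{\beta\varepsilon}-1}+C_{k_1,t_1}\,\delta^{1/4}(\langle n\rangle+\ell^3).$$

There are $O(k_1^3\ell^3)$ such modes, and $\ell^3\delta^{1/4}=C\ell^{7/2}a^{1/68}\to0$. By (S12), the other modes hold at most $C(\langle n\rangle+\ell^3)/k_1^2$ magnons. Letting $a\to0$ and then $k_1\to\infty$, we obtain

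$$\langle n\rangle/\ell^3\le-\partial_t\,p_{\rm id}[\gamma+t]+o(1).$$

Integrate over $t$. The partition function at $t=0$ exceeds that at $t=t_1$ by a factor of at most $\exp[\beta\ell^3(p_{\rm id}[\gamma]+o(1))]$.

At $t=t_1$, drop the magnon interactions, multiply by $e^{\beta\mu'N}$ and sum over $N$. By (iii), the result is at most $\exp[\beta\ell^3(p_a(\mu')+Ce^{-\beta t_1}+o(1))]$. Letting $t_1\to\infty$ finishes the proof. ∎

For the opposite bound, let $A_a(\rho,\nu')$ be the free energy density at majority density $\rho$ and magnon density $\nu'$, with Dirichlet walls. Let $A_{\rm id}(\nu')$ be that of the ideal Bose gas.

**Lemma 3.** *For fixed $\nu'$, and uniformly for $a\rho\le C$,*

$$A_a(\rho,\nu')\le A_a(\rho)+8\pi a\rho\,\nu'+A_{\rm id}(\nu')+o(1).$$

*Proof.* Start from the majority Gibbs state in a large Dirichlet cube of volume $\mathcal V$. Since $A_a(\rho)\le\rho^2\int v^a/2$, (PB) gives $\langle H^0\rangle\le C\mathcal V/a$.

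Tile the cube with cells of a fixed side $L$ such that $m=\nu'L^3$ is an integer. Choose finitely many real Dirichlet eigenstates $e_j$ of $m$ free bosons in a cell, with energies $\epsilon_j$ and densities $\rho_j(x)$. Give them probabilities $q_j$. For large $L$, we can make the free energy density of this mixture arbitrarily close to $A_{\rm id}(\nu')$.

We add correlations with Dyson's nearest-neighbor factor [22]. Let $\chi$ be the zero-energy scattering solution of $v^a$, normalized to 1 at radius $Ma$ and extended by 1 beyond. It is nondecreasing and bounded below by a positive constant, and

$$\int\big(2|\nabla\chi|^2+v^a\chi^2\big)=\frac{8\pi a}{1-1/M},\qquad\int|\nabla\chi|\le Ca^2 .$$

For majority positions $X$, define

$$\tilde e_j=e_j(z_1,\dots,z_m)\prod_l\chi\big(\mathrm{dist}(z_l,X)\big).$$

Let $N_X$ count the majority atoms within $Ma$ of the cell. The Gram matrix $\mathsf S$ of these functions obeys

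$$c\le\mathsf S\le1,\qquad \|1-\mathsf S\|\le Ca^3N_X,\qquad\|\nabla_{x_i}\mathsf S\|\le Ca^2 .$$

Applying $\mathsf S^{-1/2}$ produces real orthonormal functions $e_j^X$.

Multiply the majority wavefunction by one $e^X_j$ for each cell, chosen independently with probabilities $q_j$. Different choices are isometries with orthogonal ranges, so the entropies add. Since the factors are real and normalized, all kinetic cross terms between factors vanish.

The gradients with respect to the magnon and its nearest majority atom each contribute $|\nabla\chi|^2$. Monotonicity gives $\chi(\mathrm{dist}(z,X))\le\chi(|z-x_i|)$ in each interaction term. Thus a cell with $N_X\le a^{-2}$ adds an energy of at most

$$\epsilon_j+\frac{8\pi a}{1-1/M}\sum_i\rho_j(x_i)+Ca(1+aN_X).$$

The last term covers the following errors:

- cross terms of $\nabla e_j$ with $\nabla\chi$, and the variation of $\rho_j$ over a distance $Ma$, which are $O(a^2N_X)$;
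- cross terms between different magnons, which are $O(a^4N_X)$;
- magnon-magnon interactions, including those across cell walls, which are $O(a)$;
- the factor $\mathsf S^{-1/2}=1+O(a)$, and its gradients, which add $O(a^{5/2}N_X)$.

A cell with $N_X>a^{-2}$ adds at most $CaN_X$. Such a cell, or one of its 26 neighbors, contains at least $N_X/27$ atoms. By (ii) and superadditivity, these atoms have Neumann energy at least $cN_X/a$. All such cells together therefore add at most $Ca^2\langle H^0\rangle\le Ca\mathcal V$.

Average over translations of the tiling, leaving a negligible boundary layer empty. The terms $\sum_i\rho_j(x_i)$ then sum to at most $\rho\nu'\mathcal V$. Take $\mathcal V\to\infty$, then $a\to0$, and finally $M,L\to\infty$. ∎

Equation (7) follows from Lemma 2 with constant $\gamma=\eta$, from Lemma 3 at $\rho=\rho(\mu)$, and from (iii).

*Passage to the trap.* By (i) and Dirichlet-Neumann bracketing,

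$$TR^{-3}\ln\Xi_0\to\int p_a\big(\mu-V(y)\big)\,d^3y .$$

Take $|G|\le1$ and put $O_G=\sum_{y,k} G(y,|k|)n_{y,k}$. Let $\Xi_n(\sigma)$ be the partition function with $H$ replaced by $H+\sigma O_G$. For $\eta>|\sigma|$, it is at most $e^{\beta\eta n}$ times the unrestricted trace with magnon chemical potential $\mu-\eta$.

Choose $0<\mu_0<\eta-|\sigma|$. Divide space into large cubes that are unions of cells and are small compared with $R$. In cubes where $\mu-V\ge\mu_0$, decouple the cells by Neumann conditions and apply Lemma 2. Elsewhere, drop all interactions involving magnons. The magnons there form an ideal gas with negative chemical potential, and (i) applies to the majority atoms.

Let $R\to\infty$, then $a\to0$, and then $\mu_0\to0$. This gives

$$\limsup\,\frac T{R^3}\ln\frac{\Xi_n(\sigma)}{\Xi_0}\le\eta\nu+\int p_{\rm id}\big[U(y)+\eta+\sigma G(y,\cdot)\big]\,d^3y. \tag{S13}$$

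At $\sigma=0$, minimizing over $\eta$ gives the upper bound in Eq. (5).

For the lower bound, choose a compactly supported step function $\nu'(y)\ge0$ with integral $\nu$. Fill separated Dirichlet cubes with magnon density $\nu'(y)$ and majority density $\rho(\mu-V(y))$. Since $8\pi a\rho(\mu-V)+V-\mu\to U$, Lemma 3 gives

$$\liminf\,\frac T{R^3}\ln\frac{\Xi_n}{\Xi_0}\ge-\int\big[A_{\rm id}(\nu'(y))+U(y)\nu'(y)\big]\,d^3y .$$

Let $\nu'$ approach the position marginal of $\mathfrak n_{\eta_\nu}$. If $\nu>\nu_c$, place the excess where $U=0$. This costs nothing, because $A_{\rm id}$ is constant above the critical density. The right side then approaches $\mathcal G(\nu)$, which proves Eq. (5).

Finally, let $\nu\le\nu_c$, so that $\iint\mathfrak n_{\eta_\nu}=\nu$. By (PB),

$$-\sigma\langle O_G\rangle\le T\ln\big[\Xi_n(\sigma)/\Xi_n(0)\big].$$

Use Eq. (5), and (S13) with $\eta=\eta_\nu+2|\sigma|$. The added energy $2|\sigma|+\sigma G$ is nonnegative, so dominated convergence allows a first-order expansion even at $\eta_\nu=0$. The terms proportional to $|\sigma|$ cancel, leaving

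$$\limsup\big(-\sigma\langle O_G\rangle/R^3\big)\le-\sigma\iint G\,\mathfrak n_{\eta_\nu}+o(\sigma).$$

Letting $\sigma\to0$ from both sides proves Eq. (6). ∎
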